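# Gaussian universality and optimal scaling for arbitrary bubble interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonzom found the scaling that gives generalized melonic tensor models a non-trivial large $N$ limit, and proved that totally unbalanced ones are Gaussian at large $N$. We replace the latter sufficient condition by a finite criterion that is necessary and sufficient, for arbitrary bubbles and scalings. A weak form of the criterion extends the scaling formula. We then show that the scaling theorem cannot extend to all bubbles. In every rank $d\ge3$ there is a bubble whose optimal scaling exponent is transcendental, and which has no non-trivial large $N$ limit. The existence of such a limit is undecidable.

## 1. Introduction

### Setting

Fix $d\ge3$. A *$d$-graph* $\Gamma$ is a nonempty bipartite multigraph with $n(\Gamma)$ white and $n(\Gamma)$ black vertices, whose edges form $d$ perfect matchings $\sigma_1,\dots,\sigma_d$, called colours. It defines a $U(N)^d$-invariant polynomial $\Gamma(T,\bar T)$. A *bubble* is a connected $d$-graph. The *mirror* $\bar\Gamma$ is obtained by exchanging black and white.

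A *partial pairing* $M$ is a set of disjoint white–black pairs. A *face* is a cycle alternating between pairs of $M$ and edges of one colour, and its *length* is its number of pairs. Let $F(M)$ be the number of faces and $k(M)$ the number of unpaired white vertices. If $k(M)\ge1$, the open alternating paths are the edges of a $d$-graph $\partial M$ on the unpaired vertices. If $k(M)=0$, we call $M$ a *pairing*.

Let $\Phi(\Gamma)$ be the maximum of $F$ over pairings, and $\mu(\Gamma)$ the number of *optimal* pairings attaining it. For the standard Gaussian tensor, Wick's theorem gives
$$\langle\Gamma\rangle_0=\sum_\tau N^{F(\tau)}\sim\mu(\Gamma)N^{\Phi(\Gamma)}.$$

Given finitely many bubbles $B_r$ and real numbers $s_r$, consider the weight
$$\exp\Big(-(T|T)-\sum_r t_rN^{s_r}B_r(T,\bar T)\Big).$$
As in [1], all quantities are formal power series in the $t_r$. A pairing $\tau$ involving $b_r$ copies of $B_r$ carries the factor $N^{\delta(\tau)}$, where $\delta(\tau)=F(\tau)+\sum_r s_rb_r$. The free energy is the sum over connected pairings.

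The model has a *non-trivial large $N$ limit* if $\delta$ has a maximum over connected pairings and, for each $r$, this maximum is attained with arbitrarily large $b_r$. The model is *Gaussian* if there is a series $C(t)$ such that, for every bubble $O$,
$$\langle O\rangle/\langle O\rangle_0\longrightarrow C(t)^{n(O)}\quad\text{coefficientwise as }N\to\infty.\tag{1}$$

### Previous results

Gaussianity is known for melonic interactions (Gurau [2]) and for planar bubbles in rank three (Bonzom [3]).

Generalized melonic (GM) bubbles are built from the two-vertex bubble by bidipole insertions, with colour sets $C_i$ of size at most $d/2$. Bonzom [1, Theorems 2 and 3] proved that they have a non-trivial limit exactly at $s=-\sum_i(d-|C_i|)$. He also proved that this limit is Gaussian for *totally unbalanced* bubbles, those with all $|C_i|<d/2$.

Lionni [4] proved that at most one scaling gives a non-trivial limit, and solved further families. The general programme in [4, 5] seeks a linear bound on the number of faces that is attained by infinitely many graphs.

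More recently, Gurau, Joos and Sudakov [6] disproved large $N$ factorization for general invariants. Carrozza, Chevrier and Lionni [7] proved it for families with tree-like dominant pairings. Smith [8] treated arbitrary observables in melonic models and melonic observables in arbitrary models, and notes that the non-trivial scalings of general interactions are unknown.

To my knowledge, neither a characterization of Gaussian models nor a bubble without a non-trivial limit was known.

### New results

For a $d$-graph $B$ and a partial pairing $M$ with $k(M)\ge1$, put
$$a(B)=\Phi(B)-d,\qquad \psi(M)=F(M)+d\,k(M)-\Phi(\partial M),\qquad \Psi(B)=\max_{k(M)\ge2}\psi(M).$$
Here $\Psi(B)=-\infty$ if $n(B)=1$. Call $B$ *tame* if $\Psi(B)\le a(B)$, and *strictly tame* if $\Psi(B)<a(B)$. Write $a_r,\Psi_r,n_r,\mu_r$ for the quantities attached to $B_r$.

**Theorem A.** *Let the $B_r$ be arbitrary bubbles.*

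1. *The model is Gaussian if and only if $s_r\le-a_r$ and $s_r<-\Psi_r$ for all $r$. In that case (1) also holds for disconnected $O$, and*
$$C=1-\sum_{r:\ s_r=-a_r}n_r\mu_r\,t_r\,C^{n_r}.\tag{2}$$
2. *Every coefficient of $\langle O\rangle/\langle O\rangle_0$ is bounded in $N$, for every bubble $O$, if and only if $s_r\le-\max(a_r,\Psi_r)$ for all $r$.*
3. *If all $B_r$ are tame, the model has a non-trivial large $N$ limit if and only if $s_r=-a_r$ for all $r$.*

Thus the bubbles that can contribute to a Gaussian limit are exactly the strictly tame ones, a decidable class. The following corollary recovers both results of [1] quoted above and proves the converse of the second. To *contract* a pair $\{u,v\}$ is to pass to $\partial M$ with $M=\{\{u,v\}\}$.

**Corollary.**

1. *Suppose $B$ reduces to the two-vertex bubble by successively contracting pairs joined by $h_i\ge d/2$ edges. Then $B$ is tame and $a(B)=\sum h_i$. If all $h_i>d/2$, it is strictly tame.*
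2. *Every GM bubble is tame. It is strictly tame if and only if it is totally unbalanced.*
3. *A bubble with six vertices is tame if and only if $\Phi\ge2d$. It is strictly tame if and only if $\Phi>2d$ and no two distinct optimal pairings share a pair.*

For example, take $d=7$, and let the colours be the identity of $S_3$ and two copies of each transposition. The identity, a transposition and a 3-cycle have $15$, $12$ and $13$ faces respectively. So this bubble is strictly tame, although no two vertices are joined by $d/2$ or more edges.

For a single bubble $B$, let $L_B(b)$ be the maximum of $F$ over connected pairings of $b$ copies. Exchanging partners between two such pairings gives $L_B(b+b')\ge L_B(b)+L_B(b')-d$. By Fekete's lemma,
$$\alpha(B):=\lim_b\frac{L_B(b)}b=\sup_b\frac{L_B(b)-d}{b}.$$
If $s>-\alpha$, then $\delta$ is unbounded above. If $s<-\alpha$, then $\delta\le d+(s+\alpha)b\to-\infty$. So $s=-\alpha(B)$ is the only candidate for a non-trivial limit.

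**Theorem B.** *For every $d\ge3$ there is a bubble $B$ with $\alpha(B)\in\mathbb Z+\ln4$. No scaling gives it a non-trivial large $N$ limit. In fact, for every $s$, either $\delta$ is unbounded above, or each power of $N$ in the free energy receives only finitely many graphs.*

**Theorem C.** *For every fixed $d\ge3$, no algorithm decides whether a given bubble has a non-trivial large $N$ limit for some scaling. No algorithm computes $\alpha(B)$ to within additive error $1$.*

Both follow from Theorem 7, which realizes any local optimization problem on finite permutation structures exactly as a face-maximization problem. We use two substantial outside results: the Poisson law for short cycles in random lifts [9] and, for Theorem C only, the undecidability theorem of [10, 11].

## 2. Proof of Theorem A and the corollary

Write $\operatorname{cyc}$ for the number of cycles of a permutation. View $\sigma_c$ as a map from white to black vertices and a pairing $\tau$ as a map back, so that $F(\tau)=\sum_c\operatorname{cyc}(\tau\sigma_c)$. We also write $\tau v$ for the partner of any vertex $v$.

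If $\{u,v\}\notin\tau$ is a white–black pair, the *flip* at $\{u,v\}$ replaces $\{u,\tau u\},\{v,\tau v\}$ by $\{u,v\},\{\tau u,\tau v\}$. The next lemma is standard [1, 3, 4].

**Lemma 1.** *If $u$ and $v$ lie on a common face in at least $h$ colours, the flip increases $F$ by at least $2h-d$.*

*Proof.* The flip multiplies each $\tau\sigma_c$ by a transposition. This splits a face if $u,v$ lie on the same face of colour $c$, and merges two faces otherwise. ∎

**Lemma 2.** *Let $\tau$ be a pairing of a disjoint union $B\sqcup\Gamma$ of $d$-graphs. Let $M$ and $M'$ be its sets of pairs inside $B$ and inside $\Gamma$. If $k=k(M)\ge1$, then $M'$ extends to a pairing $\tau'$ of $\Gamma$ with $F(\tau)\le F(\tau')+\psi(M)$.*

*Proof.* The other pairs of $\tau$ identify the vertices of $\partial M'$ with those of $\partial M$, exchanging black and white. Let $\sigma_c$ be the colours of $\partial M$. The colours of $\partial M'$ become bijections $\sigma'_c$ in the opposite direction, and
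$$F(\tau)=F(M)+F(M')+\sum_c\operatorname{cyc}(\sigma'_c\sigma_c).$$
Let $\lambda$ be an optimal pairing of $\partial M$. Complete $M'$ by its copy on $\partial M'$, so that $F(\tau')=F(M')+\sum_c\operatorname{cyc}(\sigma_c'\lambda^{-1})$.

The transposition length $k-\operatorname{cyc}$ is subadditive, and $\sigma'_c\lambda^{-1}=(\sigma'_c\sigma_c)(\lambda\sigma_c)^{-1}$. Hence
$$\operatorname{cyc}(\sigma'_c\sigma_c)\le k-\operatorname{cyc}(\lambda\sigma_c)+\operatorname{cyc}(\sigma'_c\lambda^{-1}).$$
Sum over $c$. ∎

This bound is sharp, even for connected $\Gamma$.

**Lemma 3.** *Let $M$ be a partial pairing of $B$ with $k(M)\ge1$. There are a bubble $O$ and a pairing $\tau$ of $B\sqcup O$, whose pairs inside $B$ are those of $M$, with $F(\tau)\ge\Phi(O)+\psi(M)$.*

*Proof.* Take $O=\overline{\partial M}$ and pair each unpaired vertex of $B$ with its mirror image. This gives $F(M)+dk(M)=\Phi(O)+\psi(M)$ faces. It remains to merge components of $O$ without decreasing $F(\tau)-\Phi(O)$.

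A *melon* is a pair of vertices joined by $d-1$ edges, inserted on an edge of the remaining colour. In each of two components, insert a melon on a colour-1 edge, and then an *inner* melon on the colour-2 edge of the first. Call the result $O'$. Since $d-1>d/2$, Lemma 1 shows that every optimal pairing of $O'$ pairs the inner melons, and then the outer ones. So $\Phi(O')=\Phi(O)+4(d-1)$. Extending $\tau$ by these four pairs also adds $4(d-1)$ faces.

Now exchange the black ends of the colour-3 edges $e_1,e_2$ of the inner melons. This merges the two components, and $\tau$ loses one face. Every pairing $\lambda$ of $O'$ also loses one face, unless $e_1,e_2$ lie on a common face, in which case it gains one. It suffices to show that $F(\lambda)\le\Phi(O')-2$ in that case.

Neither inner melon is a pair of such a $\lambda$. The flip at the first gains at least one face. If the result is not optimal, we are done. If it is optimal, it pairs all four melons, so the two new pairs are the inner melons. These then share no face, so the flip gained $d\ge3$ faces. ∎

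### Proof of Theorem A

The coefficient of $\prod_r(-t_r)^{b_r}/b_r!$ in $\langle O\rangle$ is $\sum N^{\delta(\tau)}$. The sum runs over pairings of $O$ and the labelled bubble copies that are connected when $O$ and each copy are collapsed to single nodes. Here $O$ may be disconnected.

*Sufficiency.* Choose a spanning tree on these nodes and a leaf other than $O$, say a copy of $B_r$. Lemma 2 removes this copy and gives a pairing $\tau'$, still connected, with
$$\delta(\tau)\le\delta(\tau')+s_r+\psi(M).\tag{3}$$
If $k(M)\ge2$, then $\psi(M)\le\Psi_r$. If $k(M)=1$, the unique completion of $M$ has $F(M)+d$ faces. So $\psi(M)=F(M)\le a_r$, with equality exactly when that completion is optimal.

Under the conditions of part 2, induction gives $\delta(\tau)\le\Phi(O)$. This proves boundedness.

Assume now the conditions of part 1. If $\delta(\tau)=\Phi(O)$, every removal in (3) has $k(M)=1$, an optimal completion, and $s_r=-a_r$. The inverse of such a removal is an *insertion*: take a new copy of $B_r$ with an optimal pairing and a marked pair, and exchange partners between that pair and an existing pair. An insertion adds $a_r$ faces. So the leading pairings are exactly those obtained from an optimal pairing of $O$ by insertions of bubbles with $s_r=-a_r$.

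In such a pairing, each original pair of $O$ has become a chain of zero or more bubbles. The chain passes through the marked pair of each bubble, and the other $n_r-1$ pairs of that bubble have in turn become chains. This description is unique. Indeed, after deleting any node, each remaining component is attached to that node at exactly two vertices, and this recovers its original pairing.

The generating series $C$ of a chain therefore satisfies
$$C=\Big(1+\sum_{r:\ s_r=-a_r}n_r\mu_rt_rC^{n_r-1}\Big)^{-1}.$$
This is (2). The leading term of $\langle O\rangle$ is $\mu(O)N^{\Phi(O)}C^{n(O)}$, which proves (1).

*Necessity.* The coefficient of $-t_r$ in $\langle O\rangle/\langle O\rangle_0$ is a sum of positive terms. The pairings with $k(M)=1$ contribute exactly $n(O)c_r(N)$, where
$$c_r(N)=n_rN^{s_r-d}\langle B_r\rangle_0\sim n_r\mu_rN^{s_r+a_r}.$$
For $n(O)=1$ there are no other pairings, so boundedness forces $s_r\le-a_r$. Moreover, (1) forces the contribution of the pairings with $k(M)\ge2$ to tend to zero for every bubble $O$.

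By Lemma 3, for some $O$ this contribution is at least a positive constant times $N^{s_r+\Psi_r}$. Thus boundedness forces $s_r\le-\Psi_r$, and Gaussianity forces $s_r<-\Psi_r$.

*Part 3.* In a connected pairing of bubble copies, treat one copy as $O$. The same induction gives $F\le d+\sum a_rb_r$. Insertions attain this bound for every $(b_r)\ne0$. So the maximum of $\delta$ at fixed $(b_r)$ is $d+\sum(s_r+a_r)b_r$, and the claim follows. ∎

### Proof of the corollary

(1) Let $u,v$ be joined by $h\ge d/2$ edges in a $d$-graph $B$, and let $B'$ be the contraction. Lemma 1 gives $a(B)=h+a(B')$.

Let $k(M)\ge2$. If $\{u,v\}\in M$, then $\psi(M)\le h+\Psi(B')$. Otherwise take $O,\tau$ from Lemma 3, flip at $\{u,v\}$, and contract this pair. At least one white vertex of $B'$ is still paired into $O$. Lemmas 1 and 2 give
$$\psi(M)+(2h-d)\le h+\max(a(B'),\Psi(B')).$$
So tameness passes from $B'$ to $B$, and strict tameness does too if $h>d/2$. The two-vertex bubble is strictly tame, with $a=0$.

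(2) Removing a $C_i$-bidipole contracts a pair joined by $d-|C_i|$ edges, so (1) applies.

Conversely, suppose some $|C_i|=d/2$. By [1, Theorem 1] and its proof, $B$ is a tree-like gluing of the quartic bubbles $Q_{C_j}$, and deleting a leaf is a bidipole removal. So $B$ reduces in this way to $Q=Q_{C_i}$, which has $\Phi(Q)=3d/2$. The contracted pairs form a partial pairing $M$ with $\partial M=Q$ and $F(M)=\Phi(B)-3d/2$. Hence $\psi(M)=a(B)$.

(3) We have $\psi(\emptyset)=3d-\Phi(B)$. If $k(M)=2$, the two pairings of $\partial M$ have $3d$ faces in total, so $\Phi(\partial M)\ge3d/2$. Also $F(M)\le\Phi(B)-\Phi(\partial M)$. Thus $\psi(M)\le a(B)$, with equality exactly when both completions of $M$ are optimal. ∎

## 3. Rigid graphs

Gurau, Joos and Sudakov [6] observed that a random coloured graph gains more faces by pairing with a copy than by pairing internally. We need a stable version of this fact for arbitrarily many copies. Property (H3) below is a form of the robust asymmetry of random regular graphs; compare [12].

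An injection $\varphi$ from a set of vertices of $H$ into $V(H)$ *preserves* an edge if it maps its two ends to the ends of an edge of the same colour.

**Lemma 4.** *There is a rational $\gamma=\gamma(d)>0$ such that, for every $R$ and all large $n$, some $d$-graph $H$ with $n(H)=n$ has the following properties.*

- **(H0)** *Every cycle has length greater than $2R$. Double edges count as cycles.*
- **(H1)** *At least $\gamma|S|$ edges leave each vertex set $S$ with $|S|\le n$.*
- **(H2)** *Every partial pairing satisfies $F(M)\le\frac54|M|$.*
- **(H3)** *Every injection $\varphi:S\to V(H)$ without fixed points preserves at most $(d-\gamma)|S|/2$ edges.*

*Proof.* We may assume $R\ge8$. Choose the $\sigma_c$ independently and uniformly. The numbers of cycles of fixed lengths converge to independent Poisson variables [9], so (H0) has probability bounded away from zero. All other events used below have probability tending to one.

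*Small sets are sparse.* The probability that some set of $j\le n$ vertices spans more than $17j/16$ edges is at most
$$(2en/j)^j\,2^{dj}\,(j/n)^{17j/16}=\big(2^{d+1}e\,(j/n)^{1/16}\big)^j.$$
For small $\eta=\eta(d)>0$, the sum over $j\le\eta n$ tends to zero. So we may assume there is no such set with $j\le\eta n$.

*(H1).* For $|S|\le\eta n$, sparsity gives at least $\frac78|S|$ outgoing edges. Suppose $\eta n<|S|\le n$ and at most $\varepsilon n$ edges leave $S$, where $\varepsilon\le\eta/3$. The white part $W$ of $S$ then has size $j\in[\eta n/3,2n/3]$. Each of $\sigma_2W,\sigma_3W$ has symmetric difference at most $\varepsilon n$ with $\sigma_1W$. The probability that such a $W$ exists is at most
$$\sum_j\binom nj^{-1}\Big(\sum_{i\le\varepsilon n}\binom ni\Big)^2,$$
which tends to zero for small $\varepsilon$. So (H1) holds with some constant $\gamma_0(d)>0$.

*(H2).* Let $S$ be the vertex set of $M$, and first suppose $|S|\le\eta n$. Distinct faces use disjoint nonempty sets of edges of $H$, so they are independent in the cycle space of $H[S]\cup M$. Thus $F(M)$ is at most $|M|$ plus the cycle rank of $H[S]$. A component of $H[S]$ with $j$ vertices has cycle rank at most $j/16+1$, and rank zero if $j<16$ by (H0). The total rank is therefore at most $|S|/8=|M|/4$.

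For larger $M$, use that a uniform permutation of $n$ points has $\mathbb E\,n^{\operatorname{cyc}}=\binom{2n-1}{n}\le4^n$. Completing $M$ arbitrarily gives $\mathbb E\,n^{F(M)}\le4^{dn}$. There are at most $2^nn^j$ partial pairings with $j$ pairs. By Markov's inequality, the failure probability is at most
$$\sum_{\eta n/2<j\le n}2^n4^{dn}n^{-j/4}\to0.$$

*(H3).* Take $\gamma\le\gamma_0$, and suppose $\varphi$ violates (H3). Fewer than $\gamma|S|$ edges leave $S$. So (H1) gives $|S|>n$ and $|V(H)\setminus S|<2\gamma n/\gamma_0$. Hence fewer than $\gamma n(1+d/\gamma_0)$ edges of $H$ are not preserved. Choose $\gamma$ so that this is at most $n/20$.

Expose $\sigma_1,\sigma_2$. With probability tending to one, their union has at most $n/20$ cycles. Deleting its unpreserved edges leaves at most $n/10$ components. On each component, $\varphi$ is determined by its value, possibly undefined, at one vertex. So there are at most $4^n(2n+1)^{n/10}$ candidates for $\varphi$.

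Fix a candidate, and count the matchings $\sigma_3$ with at least $n/2$ preserved edges. The action of $\varphi$ on these edges splits into paths and cycles. So there is a set $E$ of at least $n/6$ preserved edges, none of which is the image of a different edge of $E$.

Record the white ends of $E$ and all edges of $\sigma_3$ outside $\varphi(E)$. Each edge of $E$ is either recorded or fixed by $\varphi$. In the second case it is $\{u,\varphi u\}$, where $u$ is its white end. So the record determines $E$, then $\varphi(E)$, then $\sigma_3$. There are at most $4^nn^{5n/6}$ records. The failure probability is at most
$$16^n(2n+1)^{n/10}n^{5n/6}/n!\to0.\qquad∎$$

Let $H_1,\dots,H_q$ be graphs from Lemma 4 with $n(H_{i+1})\ge2n(H_i)$. Let $U$ be a disjoint union of *blocks*, consisting of equally many copies of $H_i$ and $\bar H_i$ for each $i$.

A *mirror pair* joins a vertex in a copy of $H_i$ to the same vertex in a copy of $\bar H_i$. A pairing of $U$ is *aligned* if it matches whole blocks to one another by mirror pairs. All its faces then have length two. Define the deficit of any pairing $\tau$ by
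$$\Delta(\tau)=\tfrac12|E(U)|-F(\tau)=\sum_{\text{faces}}\big(\tfrac12\,\text{length}-1\big).$$

**Lemma 5.** *Put $\kappa=8+(36+16d)/\gamma$. Every pairing $\tau$ of $U$ agrees with some aligned pairing at all but at most $\kappa\Delta(\tau)$ vertices.*

*Proof.* Suppose $m_0$ pairs are *internal* to a block and $m_1$ pairs are not. A face using a non-internal pair uses at least two. So (H2) gives $F\le\frac54m_0+\frac d2m_1$, and hence $m_0\le4\Delta$.

There are at most $m_0$ faces of length one. Faces of length $\ell\ge3$ therefore contribute at most $3\Delta$ to the sum defining $\Delta$. Since $\ell\le6(\ell/2-1)$, they contain at most $18\Delta$ edges.

Call an edge *good* if its face has length two and neither end belongs to an internal pair. Call it *bad* otherwise. There are at most $(18+8d)\Delta$ bad edges.

For distinct blocks $X,Y$, divide the vertices of $X$ that are paired into $Y$ into two classes: $A_{XY}$ for those in mirror pairs, and $S_{XY}$ for the rest. The pairing maps a good edge to an edge of the same colour, so both ends of a good edge lie in one class. Call $A_{XY}$ *large* if it contains more than half of $X$.

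Every class $S$ other than a large $A_{XY}$ contains at most $(d-\gamma)|S|/2$ good edges:

- For $S=A_{XY}$, use (H1).
- For $S=S_{XY}$ with $X,Y$ of the same index $i$, apply (H3) to the injection induced by $\tau$. It has no fixed points.
- For $S=S_{XY}$ with different indices, apply (H1) to whichever of $S,\tau S$ lies in the bigger block.

Each such class thus contains at least $\gamma|S|$ ends of bad edges. So at most $2m_0+2(18+8d)\Delta/\gamma\le\kappa\Delta$ vertices lie outside the large classes. The large classes define a partial matching between blocks and mirror blocks. Extend it to an aligned pairing. ∎

## 4. From words to bubbles

A *word system* consists of an integer $m$, nonempty *slot sets* $I_1,\dots,I_q\subseteq[m]$, and a finite list of words. The words are in the letters $g_i^{\pm1}$ and constants from $S_m$.

An *assignment* of size $b$ makes each $g_i$ a permutation of $I_i\times[b]$, extended by the identity to $[m]\times[b]$. Constants act on the first coordinate. The *score* is the sum of $\operatorname{cyc}(w)$ over the list. Let $W(b)$ be the maximal score.

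**Proposition 6.** *From a word system one can compute a bubble $B$ and an integer $A$ such that $L_B(b)=Ab+2W(b)$ for all $b\ge1$.*

*Proof.* **Preparation.** Add a new generator $g_*$ with slot set $\{1\}$. For all generators $g_i,g_j$ and all $c\in S_m$, add the unreduced word $(g_jcg_i)(g_jcg_i)^{-1}$. Then add the formal inverse of every word.

The new score is twice the old one plus a fixed multiple of $b$, and it does not depend on $g_*$. The letters $g_i$ and $g_i^{-1}$ now occur equally often, say $P_i$ times.

Regard each occurrence of $g_i^{\pm1}$ as a *gate*, with one input and one output for each slot in $I_i$. Starting from an output, read the word cyclically in order of composition. Apply constants to the current slot, skip gates whose slot set does not contain it, and stop at the first input. This defines a bijection from outputs to inputs, whose pairs we call *wires*.

Take one copy of the wires for each element of $[b]$, and let the gates act as assigned. The closed circuits correspond to those cycles of the words that meet a gate. The number of other cycles is a fixed multiple of $b$.

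**Construction.** Fix an integer $R>2\kappa$. Choose graphs $H_i$ as in Section 3, one for each generator. Take them large enough to contain $P_i$ colour-1 edges at mutual distance greater than $2R$. Call these edges, and their mirror images, *ports*. Such graphs can be found by exhaustive search.

Take blocks $H_i^a$ and $\bar H_i^a$ for each $a\in I_i$, and delete all ports. Assign each port $uv$ of $H_i$, with $u$ white, to one occurrence of $g_i$ and one of $g_i^{-1}$, as follows.

| Gate | Input at slot $a$ (black) | Output at slot $a$ (white) |
|---|---|---|
| $g_i$ | $v$ in $H_i^a$ | $v$ in $\bar H_i^a$ |
| $g_i^{-1}$ | $u$ in $\bar H_i^a$ | $u$ in $H_i^a$ |

Add the wires as edges of colour 1. This defines a $d$-graph $B$. We use the following observation twice.

$(*)$ *Let $Z$ be a set of vertices of blocks. Suppose that, through non-port edges, each port end in $Z$ has a neighbour in $Z$, and every other vertex of $Z$ has at least two. Then $Z$ contains at most $|Z|/R$ port ends.*

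Indeed, after the ports are deleted, distinct port ends are at distance at least $2R$, by (H0) and the choice of ports. From each port end in $Z$ we can therefore follow a non-backtracking walk with $R$ vertices inside $Z$. These walks are paths by (H0), and they are disjoint. This proves $(*)$.

**$B$ is connected.** Suppose deleting the ports disconnects a block, and let $Z$ be a smallest component. By (H1), $Z$ contains at least $\gamma|Z|$ port ends. This contradicts $(*)$, since $R>1/\gamma$. Moreover, the added words provide a wire from every $\bar H_i^a$ to every $H_j^{a'}$. So $B$ is a bubble.

**Optimal pairings are aligned.** Let $U$ be the union of the blocks of $b$ copies of $B$, with ports restored and wires removed. Write $F_B$ and $F_U$ for the face counts in these two graphs, which have the same vertices.

Let $\tau$ maximize $F_B$ over all pairings, connected or not. Let $\tau^*$ be the aligned pairing from Lemma 5, and put $Z=\{v:\tau v\ne\tau^*v\}$.

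Let $v\in Z$. If a non-port edge joins $v$ to some $u\notin Z$, then $v,u,\tau^*u,\tau^*v$ is an alternating path for $\tau$. By Lemma 1 and maximality, there are at most $d/2$ such edges. Since $\lceil d/2\rceil\ge2$, observation $(*)$ applies to $Z$.

From a black port end $v$, follow $\tau$ and non-port colour-1 edges alternately until reaching a white port end $\theta_\tau(v)$. Let $\omega$ and $\omega_0$ be the bijections from white to black port ends given by the wires and by the ports. Only colour-1 faces through port ends differ between the two graphs, so
$$F_B(\tau)-F_U(\tau)=\operatorname{cyc}(\theta_\tau\omega)-\operatorname{cyc}(\theta_\tau\omega_0).$$
The same identity holds for $\tau^*$. The maps $\theta_\tau$ and $\theta_{\tau^*}$ agree outside $Z$, so they differ at no more than $|Z|/R$ points. Changing a permutation at $j$ points changes its number of cycles by at most $j$. Therefore
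$$0\le F_B(\tau)-F_B(\tau^*)\le-\Delta(\tau)+\frac{2|Z|}R\le\Big(\frac2R-\frac1\kappa\Big)|Z|.$$
Hence $Z=\emptyset$.

**Conclusion.** Aligned pairings correspond bijectively to assignments: the copy of $H_i$ indexed by $y\in I_i\times[b]$ is matched with the copy of $\bar H_i$ indexed by $g_iy$. Non-port edges lie in faces of length two, whose number is a fixed multiple of $b$. The other faces are the circuits of wires and gates.

Thus $\max F_B=Ab+2W(b)$ for a computable integer $A$. Taking $g_*$ to be a $b$-cycle gives a connected maximizer. ∎

## 5. Realizing local optimization problems

A *structure* on a finite set $X$ consists of a fixed number of permutations $p_i$ and subsets $Y_j$. An *atom* is a statement about a point $x$ of the form $ux=x$ or $ux\in Y_j$, where $u$ is a word in the $p_i^{\pm1}$. A *local score* $f$ is an integer-valued function of the truth values of finitely many atoms. Put
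$$\operatorname{opt}_f(b)=\max_{|X|=b}\sum_{x\in X}f(x),\qquad \operatorname{val}f=\sup_b\frac{\operatorname{opt}_f(b)}b,$$
where the maximum is over structures. Disjoint unions show that the supremum is also the limit.

**Theorem 7.** *From a local score $f$ one can compute a bubble $B$ and an integer $A$ such that*
$$L_B(b)=Ab+4\operatorname{opt}_f(b)\qquad\text{for all }b\ge1.$$
*In particular, $\alpha(B)=A+4\operatorname{val}f$.*

*Proof.* By Proposition 6, it suffices to build a word system with $W(b)=A'b+2\operatorname{opt}_f(b)$. We encode Boolean conditions by products of permutations, in the spirit of Barrington [13].

**Step 1: certify fixed points.** Choose an integer $K\ge\max f-\min f$. For each atom $ux=x$, add a colouring $\chi_u:X\to\{0,1,2,3\}$, encoded by new subsets that include $Z_u=\chi_u^{-1}(0)$.

Obtain $f'$ from $f$ by replacing each such atom with $x\in Z_u$, and subtracting $K$ for each $u$ with $\chi_u(ux)=\chi_u(x)\ne0$. Let $e_u$ be the number of $x\in Z_u$ with $ux\ne x$. A point at which an atom is misrepresented either incurs this subtraction or is counted by some $e_u$. So
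$$\sum_xf'(x)-K\sum_ue_u\le\sum_xf(x).\tag{4}$$
Equality holds, with all $e_u=0$, when $Z_u$ is the fixed set of $u$ and the other cycles of $u$ are properly 3-coloured. The score $f'$ uses only membership atoms. Say there are $\ell$ of them, where we may assume $\ell\ge1$, and put $m=\ell+1$.

**Step 2: write the words.** For $Y\subseteq X$, let $[Y]_{a,a'}$ be the permutation of $[m]\times X$ that swaps $(a,x)$ and $(a',x)$ for each $x\in Y$.

Use a generator $p_i$ with slot set $\{1\}$ for each permutation. Use a generator $z_j$ with slot set $\{1,2\}$ for each subset, including the new ones. Call an assignment *standard* if each $z_j$ has the form $[Y_j]_{1,2}$. Standard assignments are the same as structures with colourings.

For standard assignments, three operations are available:

- Conjugation by $u\,(12)\,u\,(12)$ turns $[Y]_{1,2}$ into $[uY]_{1,2}$.
- Multiplication by $(12)$ complements $Y$.
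- Conjugation by constants changes the slots.

So $[P]_{a,a'}$ is given by a word whenever $P$ is the set defined by a membership atom or its negation. For such sets $P_1,\dots,P_\ell$, consider
$$w=(1\ \ \ell+1)\,[P_1]_{1,2}[P_2]_{2,3}\cdots[P_\ell]_{\ell,\ell+1}.$$
Suppose $x$ lies in exactly $j$ of the sets. On $[m]\times\{x\}$, the product of the $j$ adjacent transpositions has $m-j$ cycles. The slots $1$ and $\ell+1$ lie in the same cycle exactly when $j=\ell$. So $w$ has $m-j-1+2\cdot\mathbf 1[j=\ell]$ cycles there.

The $\ell$ words $[X\setminus P_i]_{1,2}$ have $\ell(m-1)+j$ cycles there in total. Together with $w$, they score a fixed multiple of $b$ plus $2|P_1\cap\dots\cap P_\ell|$. Up to an additive constant, $f'$ is a nonnegative integer combination of indicators of such intersections. We thus obtain a list scoring a fixed multiple of $b$ plus $2\sum_xf'(x)$.

For each $u$, also include $4K$ copies of $[Z_u]_{1,2}\,u\,[Z_u]_{1,2}\,u^{-1}$. This permutation is the identity if $e_u=0$. It moves $(2,x)$ for every $x$ counted by $e_u$, so it has at most $mb-e_u/2$ cycles. By (4), the maximal score of a standard assignment is a fixed multiple of $b$ plus $2\operatorname{opt}_f(b)$.

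**Step 3: force standard assignments.** Let $\Lambda$ be the total length of the words so far. For each $z=z_j$, add $2\Lambda+1$ copies of each of $z$ and $z\,(12)$. Their contribution is the same for all standard assignments.

In a non-standard assignment, some group $\langle z,(12)\rangle$ has an orbit $\{1,2\}\times X'$ with $h=|X'|\ge2$. On this orbit, Euler's inequality for transitive pairs of permutations gives
$$\operatorname{cyc}(z)+\operatorname{cyc}(z\,(12))+h\le2h+2.$$
So the first two terms sum to at most $2h$. Resetting $z$ to the identity on the orbit makes their sum $3h$. The new words gain at least $(2\Lambda+1)h$, while the earlier words lose at most $2\Lambda h$. Hence all maximizers are standard. ∎

## 6. Proof of Theorem B

**Lemma 8.** *There is a local score $f_0$ with $\operatorname{val}f_0=\frac12\ln2$.*

*Proof.* Consider a set $X$ of size $b$ equipped with

- a partial injection $\nu$,
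- a map $\pi:X\to X$ that is at most two-to-one,
- a permutation $\rho$ and a subset $E$.

These data can be encoded by a structure. The map $\nu$ is a permutation restricted to a subset. The map $\pi$ equals one permutation on a subset and another permutation on its complement.

The maximal paths of $\nu$ are called *rows*, and the length of a row is its number of points. Cycles of $\nu$ are not rows. The first point of a row is its *head*. Put $D=E\setminus\nu(E)$. The rules at a point $y$ are:

1. $\nu\pi y$ is defined. If $\nu y$ is defined, then $\pi\nu y=\nu\pi y$. Otherwise $\nu^2\pi y$ is undefined.
2. $\rho y$ is a head if and only if $y$ is. Also $\nu\rho y$ is defined if and only if $\nu y$ is, and then $\nu\rho y=\rho\nu y$.
3. If $\nu y$ is defined, then $y\in E$ implies $\nu y\in E$, and $y\in D$ implies $\rho\nu y\in D$.

Each rule is a Boolean combination of atoms. Define
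$$f_0(y)=\mathbf 1[y\text{ is a head in }E]-4\cdot\mathbf 1[y\text{ violates a rule}].$$

*Upper bound.* Let $v$ be the number of violating points, and call a row *clean* if it contains none. A point in a row has *height* $k$ if it is the $k$-th point from the end. Let $h_k$ be the number of points of height $k$, so there are $h_k-h_{k+1}$ rows of length $k$.

By rule 1, $\pi$ maps non-violating points into the domain of $\nu$. Thus $b-v\le2(b-h_1)$, that is, $h_1\le(b+v)/2$.

Also, $\pi$ maps a point of height $k$ in a clean row to a point of height $k+1$. Hence $h_k-v\le2h_{k+1}$, and by induction $h_k\ge2^{1-k}h_1-v$. Since $\sum_{k\ge2}2^{1-k}/(k(k-1))=1-\ln2$, we obtain
$$\sum_k\frac{h_k-h_{k+1}}k=h_1-\sum_{k\ge2}\frac{h_k}{k(k-1)}\le h_1\ln2+v\le\frac b2\ln2+2v.\tag{5}$$

Let $y\in E$ be the head of a row of length $k$. Follow $y_j=(\rho\nu)^jy$ for $0\le j<k$, stopping if a point lies in a row that is not clean. By rules 2 and 3, each $y_j$ reached belongs to $D$ and is the $(j+1)$-st point of a row of length $k$. Since $\rho\nu$ is injective, the sequences from distinct heads are disjoint.

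By rule 3, a row with $w$ violating points contains at most $w+1$ points of $D$. So at most $2v$ sequences meet a row that is not clean. Every other sequence occupies $k$ clean rows of length $k$, and no other sequence uses those rows. The number of heads in $E$ is therefore at most $2v$ plus the left side of (5). This gives $\sum_yf_0(y)\le\frac b2\ln2$.

*Lower bound.* Fix $\ell$, and take $\ell!\,2^{\ell-k}$ rows of length $k$ for each $1\le k\le\ell$. For $k<\ell$, assign the rows of length $k$ two-to-one to the rows of length $k+1$. Let $\pi$ send the $i$-th point of a row to the $i$-th point of its assigned row. Extend $\pi$ to the longest rows so that it stays at most two-to-one.

Divide the rows of length $k$ into groups of $k$. Let $\rho$ permute the rows of each group cyclically, preserving positions. In the $j$-th row of a group, let $E$ consist of the positions $j,\dots,k$.

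Only the $\ell\cdot\ell!$ points in the longest rows can violate a rule. Moreover,
$$b=\ell!\,2^\ell\sum_{k\le\ell}k2^{-k},\qquad \#\{\text{heads in }E\}=\ell!\,2^\ell\sum_{k\le\ell}\frac{2^{-k}}k .$$
So the average of $f_0$ tends to $\frac12\ln2$ as $\ell\to\infty$. ∎

Theorem 7 applied to $f_0$ gives a bubble with $\alpha(B)=A+\ln4$. The cases $s\ne-\alpha$ were treated in the introduction. If $s=-\alpha$, the value $\delta=F-\alpha b$ determines $b$, because $F$ and $b$ are integers and $\alpha$ is irrational. So each value of $\delta$ is taken by finitely many graphs. This proves Theorem B. ∎

## 7. Proof of Theorem C

We use the undecidability theorem for subgroup tests. It combines the correspondence between tailored games and tests of Bowen, Chapman, Lubotzky and Vidick [10] with the main theorem of Bowen, Chapman and Vidick [11]. In our notation, with $\xi$ the rejection probability of the test, it reads as follows.

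> From a Turing machine $\mathcal M$ one can compute a rational $\lambda>0$ and a function $\xi$, with values in $[0,1]\cap\mathbb Q$, of finitely many atoms $ux=x$. If $\mathcal M$ halts, then $\xi$ vanishes identically on some nonempty finite structure. Otherwise the average of $\xi$ is at least $\lambda$ on every nonempty finite structure.

Choose an integer $Q\ge1/\lambda$ clearing the denominators of $\xi$, and put $f_1=1-Q\xi$. Consider structures carrying the data of both $f_0$ and $f_1$, and a further subset $J$. Let $f(x)$ equal $f_1(x)$ on $J$ and $f_0(x)$ off $J$, minus $K$ for each permutation $p_i$ that moves $x$ into or out of $J$.

Suppose $p_i$ moves $e>0$ points into or out of $J$. Equally many move in each direction, so permuting their images makes $J$ invariant under $p_i$. This saves a penalty of $Ke$. It changes the atoms of $f_0,f_1$ at no more than $\Lambda e$ points, where $\Lambda$ is the total length of the words in those atoms.

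Choose $K>\Lambda\max_{i=0,1}(\max f_i-\min f_i)$. Then $J$ is invariant in every optimal structure, and
$$\operatorname{opt}_f(b)=\max_{b_0+b_1=b}\big(\operatorname{opt}_{f_0}(b_0)+\operatorname{opt}_{f_1}(b_1)\big).$$
Compute $B$ and $A$ from $f$ by Theorem 7.

If $\mathcal M$ halts, then $\operatorname{opt}_f(b)\le b$, with equality for infinitely many $b$. So $\alpha(B)=A+4$, and $s=-A-4$ gives a non-trivial large $N$ limit, with leading order $N^0$.

If $\mathcal M$ does not halt, then $\operatorname{opt}_{f_1}\le0$ and $\operatorname{val}f=\frac12\ln2$. So $\alpha(B)=A+\ln4$, and no scaling gives a non-trivial limit.

Since $4-\ln4>2$, either algorithm in Theorem C would decide the halting problem. ∎
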